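\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Index formulas for Whitney maps of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give combinatorial formulas for the Maslov index, and for the intersection number with the fat diagonal, of a map from any compact oriented surface to the symmetric product of a surface, with boundary running along arbitrary immersed curves. For polygons on Heegaard tori these are the formulas of Lipshitz and Sarkar. For every bordered source and all totally real product tori, we then compute the whole index bundle in real $K$-theory, of which the Maslov index is the rank, as well as the intersections of families with the higher diagonals.
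\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Heegaard Floer invariants of Peter Ozsv\'ath and Zolt\'an Szab\'o \cite{OS} are built from counts of holomorphic polygons in a symmetric product, and the Maslov index decides which polygons are counted. For disks with two corners, Jacob Rasmussen \cite{Ras} expressed the index in terms of the intersection number with the fat diagonal, and Robert Lipshitz \cite{Lip} computed both numbers from the domain of the disk. In \cite[Theorem 4.1]{Sar}, Sucharit Sarkar did the same for all Whitney $n$-gons, by an induction that starts from Lipshitz' formula.

Since then, Roman Krutowski \cite{Kru} has proved the starting case combinatorially. Lipshitz, Ozsv\'ath and Dylan Thurston \cite{LOT} have extended the polygon formula to bordered diagrams, and Wenzhao Chen and Jonathan Hanselman \cite{CH} have found an index formula for strips when one attaching curve is replaced by an immersed multicurve. In all of this work, the surface that maps to the symmetric product is a disk. Closed sources are covered by Ian Macdonald's computation of the Chern classes \cite{Mac}. For a single strand, the relevant formula is Hassler Whitney's for the rotation number of a plane curve \cite{Whi}; see also \cite{BP}. Some finer information than the numerical index is available as well. Mohammed Abouzaid and Ciprian Manolescu \cite{AM} have constructed canonical orientations, and Kristen Hendricks \cite{Hen} and Tim Large \cite{Lar} have studied stable tangent bundles relative to the tori for the purposes of localization.

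We strengthen Sarkar's theorem in two ways. First, Theorem \ref{thm:main} computes both numbers for a source of any genus, with any number of boundary circles and corners. The curves may cross themselves and one another, they may have triple points, and several coordinates may travel on the same curve. We only ask that the boundary miss the fat diagonal, so that the intersection number is defined. In this generality the domain does not determine the index, and the formula identifies the missing terms.

Second, the Maslov index is just the rank of the index bundle, which is the virtual tangent bundle of the moduli space. Theorem \ref{thm:bundle} gives an integral formula for this bundle, for every bordered source with boundary on Heegaard tori, or on any immersed product tori that miss the diagonal. After its rank is subtracted, the bundle has order at most two, and it is governed by an alternating form that can be read off from the diagram. A variant of this form counts intersections of families with the triple diagonal. In this second theorem the complex structure of the source may vary, but the underlying smooth surface is fixed; we do not treat families of sources with monodromy.

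As in \cite{Lip,LOT}, we view the index as a self-intersection number in a four-manifold, corrected by the Euler measure. We compute that number by smoothing chains into differential forms, which turns it into an iterated integral in the sense of Kuo-Tsai Chen \cite{Chen}. The formulas of Lipshitz and Sarkar are not used.

The paper is organized as follows. Section \ref{sec:setting} fixes the notation and writes down the formulas. Section \ref{sec:properties} establishes the properties of smoothed chains. The numerical formulas are proved in Section \ref{sec:main} and those for families in Section \ref{sec:bundle}. Section \ref{sec:applications} contains applications.

\section{Setting}\label{sec:setting}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Let $X=\Sym^k\Sigma$, let $q\colon\Sigma^k\to X$ be the quotient map, and let $\Delta\subset X$ be the fat diagonal. A \emph{diagram} is an immersion of a closed $1$-manifold $\wt\eta$ into $\Sigma$, with image $\eta$ and with finitely many multiple points. We call these points crossings, and assume that near each of them the branches are distinct straight lines in some chart. A region is a component of $\Sigma\setminus\eta$. By adding curves, we may assume that all regions are disks. Fix a metric which is flat near $\eta$ and makes the curves geodesic, and give $\Sigma$ and $X$ the resulting complex structures. Let $\kappa$ be the curvature form divided by $2\pi$.

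Let $D$ be an integer combination of regions. Its Euler measure is $e(D)=\int_D\kappa$; a region with angles $\vartheta_i$ contributes $1-\sum_i(\pi-\vartheta_i)/2\pi$. The point measure $\mu_x(D)$ is the average coefficient of $D$ on a small circle around $x$. For $p\in X$, we let $\mu_p(D)$ be the sum of the point measures at the coordinates of $p$. Given $1$-chains $a,a'$ on $\eta$ and a crossing $x$, put
\[
(a\cdot a')_x=\sum_{\ell\neq\ell'}a(\ell)\,a'(\ell')\Big(\frac12-\frac{\angle(\ell,\ell')}{2\pi}\Big),
\qquad a\cdot a'=\sum_x(a\cdot a')_x .
\]
Here $\ell,\ell'$ run over the outward oriented rays of $\eta$ at $x$, the multiplicity of $a$ on $\ell$ is $a(\ell)$, and $\angle(\ell,\ell')\in(0,2\pi)$ is the counterclockwise angle from $\ell$ to $\ell'$. This pairing is skew-symmetric. When all crossings are right-angled double points, $e(D)$, $\mu_p(D)$ and $a\cdot a'$ are the quantities used in \cite{Sar}.

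Let $S$ be a compact connected oriented surface of genus $h$, with boundary circles $C_1,\dots,C_b$ and finitely many boundary points called corners. Cutting $\del S$ at the corners produces the sides. A \emph{Whitney map} is a map $u\colon S\to X$ with $u(\del S)\cap\Delta=\varnothing$, together with a continuous lift to $\Sym^k\wt\eta$ along each side. Thus the $k$ coordinates travel on the curves, and they may change branch only at corners. Let $\iota(u)$ be the intersection number of $u$ with $\Delta$.

Along the sides, the tangent lines to the curves span a totally real subbundle $F$ of $u^*TX$. We close it up at each corner by rotating each incoming line clockwise, through an angle in $[0,\pi)$, to the outgoing line. Let $\pi\tau$ be the sum of all these angles. The Maslov index is
\[
\mu(u)=k\chi(S)+\Mas(u^*TX,F),
\]
where $\Mas(E,F)$ is the Chern number of $(\det E)^{\otimes2}$ relative to the boundary trivialization given by $(\det F)^{\otimes2}$. This is the index of a Cauchy--Riemann operator on the pair \cite[Theorem C.1.10]{MS}. When every coordinate changes branch at every corner, as for Whitney $n$-gons, the usual operator with strip-like ends differs from this one by gluing in fixed operators of index zero at the corners \cite[Section 11]{Sei}. So $\mu(u)$ is the expected dimension of the moduli space for a fixed complex structure on $S$.

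Choose a smooth triangulation of $\Sigma$ in which $\eta$ is a union of edges of constant speed. After subdivision, $q$ is a simplicial quotient map. By simplicial approximation, we take all maps and homotopies to be piecewise linear. On each simplex of a fine triangulation of its source, such a map has $k$ smooth coordinates, well defined up to order. The sum of the $k$ images of a chain is a chain in $\Sigma$, called its \emph{trace}, and taking traces commutes with $\del$. Likewise, a symmetric form on $\Sigma^k$ pulls back to a piecewise smooth form. We use the theorems of Stokes and de Rham for such forms \cite[Chapter 2]{Dup}. Recall also that $q^*$ is injective on the real cohomology of pairs, by the transfer.

Present $S$ as a quotient of a polygon $\Pi$ whose oriented boundary reads
\begin{equation}\label{eq:word}
\prod_{r=1}^b\gamma_rC_r\gamma_r^{-1}\ \prod_{m=1}^h\alpha_m\beta_m\alpha_m^{-1}\beta_m^{-1}.
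\end{equation}
The loops $\alpha_m,\beta_m$ are based at a point $o$, and $\gamma_r$ joins $o$ to a point $o_r\in C_r$. If $b\geq1$, we take $o=o_1$ and $\gamma_1$ constant. Call an arc in a side \emph{simple} if $\wt\eta\to\Sigma$ is injective on the set swept out by the $k$ lifted coordinates. Short arcs are simple, because the boundary misses $\Delta$. Starting from $o_r$, divide $C_r$ into consecutive simple arcs, and let $a_{r,1},a_{r,2},\dots$ be their traces. Put $z_r=\sum_ja_{r,j}$ and $p=u(o)$. Let $c_r,A_m,B_m$ be chains on $\eta$ that are homologous, relative to their endpoints, to the traces of $\gamma_r,\alpha_m,\beta_m$. The degrees of the trace of $S$ over the regions form the usual domain $D$ of $u$. We call all these data, together with $\tau$, the \emph{shadow} $\mc D=\mc D(u)$. Our first two formulas are
\begin{align*}
\iota(\mc D)={}&2\mu_p(D)-e(D)+\sum_r\Big(\sum_{j>l}a_{r,j}\cdot a_{r,l}+2\,z_r\cdot c_r\Big)\\
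&+\sum_{r>r'}z_r\cdot z_{r'}-2\sum_mA_m\cdot B_m,\\
\mu(\mc D)={}&\iota(\mc D)+2e(D)+k\chi(S)-\tau .
\end{align*}

We turn to families, for which we assume $b\geq1$. Orient the curves. A \emph{product torus} is the product of $k$ components of $\wt\eta$ whose images are pairwise disjoint; it is immersed in $X\setminus\Delta$. A \emph{family} is a continuous family $u\colon Y\times S\to X$ of Whitney maps, over a connected finite complex $Y$ with a basepoint, in which each circle $C_r$ is of one of two kinds. On a \emph{pinned} circle, the map is independent of the parameter. A \emph{free} circle has no corners and moves in a product torus $T_r$. If there are pinned circles, we let $C_1$ be one of them. We write $u_0$ for the member over the basepoint, and $z_r,A_m,B_m$ refer to $u_0$.

Up to homotopy, this includes every family whose sides lie on product tori and whose corners lie at prescribed intersection points. Indeed, the paths with fixed ends in a torus form a space with contractible components, so every circle with a corner can be pinned.

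The Cauchy--Riemann operators of a family have an index bundle $\Ind(u)\in KO(Y)$, of rank $\mu(u_0)$. It is unchanged if the complex structure of $S$ varies with the parameter, since that is a contractible choice. Let $\Delta_l\subset X$ be the locus where some $l$ coordinates coincide. Pulling back its dual class and integrating over $(S,\del S)$ gives $\iota_l(u)\in H^{2l-4}(Y;\mb R)$. In particular $\iota_2=\iota$.

Let $\Lambda$ be the group of tuples $\lambda=(v_1,\dots,v_b;P_1,\dots,P_b;\nu)$ of the following kind.
\begin{itemize}
\item If $C_r$ is free, $v_r$ is an integer combination of the curves of $T_r$. If $C_r$ is pinned, $v_r=0$.
\item $P_r$ is an integer combination of regions with $\del P_r=v_1-v_r$, and $P_1=0$.
\item $\nu\in H^1(S,\del S;\mb Z)$ vanishes on every $\gamma_r$.
\end{itemize}
This group is free abelian of finite rank. A loop in $Y$ gives an element of $\Lambda$: the traces of $S^1\times o_r$, $S^1\times\gamma_r$, $S^1\times\alpha_m$ and $S^1\times\beta_m$ are $v_r$, $P_r$, $\nu(\alpha_m)\Sigma$ and $\nu(\beta_m)\Sigma$. This homomorphism is induced by a map $f\colon Y\to\mb T=(\Lambda\otimes\mb R)/\Lambda$. For $c\in\mb Z$, define an alternating form $\omega_c$ on $\Lambda$ by
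\begin{align*}
\omega_c(\lambda,\lambda')&=c\,\nu\cdot\nu'+Q(\lambda,\lambda')-Q(\lambda',\lambda),\\
\nu\cdot\nu'&=\sum_m\big(\nu(\alpha_m)\nu'(\beta_m)-\nu(\beta_m)\nu'(\alpha_m)\big),\\
Q(\lambda,\lambda')&=\sum_m\big(\nu(\alpha_m)B_m-\nu(\beta_m)A_m\big)\cdot v_1'+\frac12\sum_r\sum_x\mu_x(P_r)\,(z_r\cdot v_1')_x .
\end{align*}
Choose a basis $\lambda_1,\lambda_2,\dots$ of $\Lambda$, with dual coordinates $\theta_i$ on $\mb T$. We identify $\omega_c$ with the cohomology class $\sum_{i<j}\omega_c(\lambda_i,\lambda_j)\,d\theta_i\,d\theta_j$. Let $\mc B_{ij}$ be the pullback of the generator of $\wt{KO}(S^2)=\mb Z/2$ under the map $(\theta_i,\theta_j)\colon\mb T\to T^2$ followed by a degree one map to $S^2$. Our formulas for families will be
\begin{gather}
\Ind(u)=\mu(\mc D(u_0))+\sum_{i<j}\omega_{k-g+1}(\lambda_i,\lambda_j)\,f^*\mc B_{ij},\label{eq:ind}\\
\iota_3(u)=-6f^*\omega_{k+2g-2},\qquad \iota_l(u)=0\quad(l\geq4).\label{eq:higher}
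\end{gather}

\section{A few properties of smoothed chains}\label{sec:properties}

We use the standard Thom form of the diagonal \cite[Section 6]{BT}. Let $\psi$ be the angular form of the Levi-Civita connection on the complement of the zero section in $T\Sigma$. It has integral $1$ around each fiber circle, and $d\psi=-\kappa$. Let $\rho$ be a smooth function of the radius, equal to $-1$ near $0$ and supported in $[0,\varepsilon)$. The exponential map turns $d(\rho\psi)$ into a smooth closed $2$-form $\Phi(x,y)$ on $\Sigma\times\Sigma$, supported within distance $\varepsilon$ of the diagonal. We always take $\varepsilon$ small compared with the finitely many chains and maps under discussion.

Since $\Phi=d\rho\wedge\psi-\rho\kappa$ and $\Phi^2=-2\rho\,d\rho\wedge\psi\wedge\kappa$, we have
\begin{equation}\label{eq:thom}
\Phi(x,x)=\kappa(x),\qquad\int_{y\in\Sigma}\Phi(x,y)^2=\kappa(x).
\end{equation}
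In flat coordinates near $\eta$,
\begin{equation}\label{eq:flat}
\Phi=\varphi(y-x)\,d(y_1-x_1)\wedge d(y_2-x_2),
\end{equation}
where $\varphi$ is a radial bump function of integral $1$.

The \emph{smoothing} of a $j$-chain $c$ in $\Sigma$ is the $(2-j)$-form $\wh c=\int_{x\in c}\Phi(x,\cdot)$, where the differentials in $x$ are written first. We have $\wh\Sigma=1$. By Stokes' theorem, $d\wh a=\wh{\del a}$ for a $1$-chain $a$, and $d\wh D=-\wh{\del D}$ for a $2$-chain $D$. The fractional quantities of Section \ref{sec:setting} are integrals of these forms.

\begin{thm}\label{thm:smooth}
For $p\in X$, a combination of regions $D$, and $1$-chains $a,a'$ on $\eta$,
\[
\int_\Sigma\wh D\,\wh p=\mu_p(D),\qquad\int_\Sigma\wh a\wedge\wh{a'}=a\cdot a'.
\]
If $a$, $a'$ and $\del D$ are combinations of whole components of $\wt\eta$, then
\[
\int_\Sigma\wh D\,\wh a\wedge\wh{a'}=\sum_x\mu_x(D)\,(a\cdot a')_x .
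\]
\end{thm}

\begin{proof}
Near $\eta$, smoothing is convolution with $\varphi$. So a coordinate $x\in\eta$ of $p$ contributes the average of $D$ against the radial function $\varphi*\varphi$ centered at $x$, which is $\mu_x(D)$. A coordinate off $\eta$ contributes the coefficient of $D$ there.

Away from the crossings, $\wh a$ and $\wh{a'}$ are both multiples of $dn$, where $n$ is the signed distance to the nearby branch. Their product therefore vanishes. Near a crossing, both chains are sums of rays, and equal or opposite rays contribute nothing for the same reason. If $\vartheta=\angle(\ell,\ell')<\pi$, then $\int\wh\ell\wedge\wh{\ell'}$ is the average, against $\varphi*\varphi$, of the intersection numbers of the translates $\ell+s$ with $\ell'$. This number is $1$ when $s$ lies in the sector spanned by $\ell'$ and $-\ell$, and $0$ otherwise. The average is thus $(\pi-\vartheta)/2\pi$. The case $\vartheta>\pi$ follows by skew-symmetry. Hence each crossing $x$ contributes $(a\cdot a')_x$.

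In the last statement, $\wh a\wedge\wh{a'}$ is even under the point reflection at a crossing $x$, while $\wh D-\mu_x(D)$ is odd.
\end{proof}

On $\Sigma^k\times\Sigma$, put $\Phi_j=\Phi(x_j,y)$ and $\delta=\sum_j\Phi_j$. We use the same letter for the pullback of $\delta$ to $S\times\Sigma$. Its integral over a chain in $S$ is the smoothing of the trace of that chain.

\begin{thm}\label{thm:square}
For every Whitney map, $\int_{S\times\Sigma}\delta^2=\iota(u)+e(D)$.
\end{thm}

\begin{proof}
The form $\Psi(x,x')=\int_y\Phi(x,y)\Phi(x',y)$ is closed, is supported within distance $2\varepsilon$ of the diagonal, and has integral $1$ over $x'$. So it is a Thom form of the diagonal. By \eqref{eq:thom},
\[
\int_\Sigma\delta^2=\sum_{i\neq j}\Psi(x_i,x_j)+\sum_j\kappa(x_j).
\]
The divisor $\Delta$ is cut out by the discriminant, so $q^*\Delta=\sum_{i\neq j}\{x_i=x_j\}$. As $q^*$ is injective, the first sum represents the class dual to $\Delta$ in $H^2(X,u(\del S);\mb R)$. Its integral over $S$ is $\iota(u)$. The second sum integrates to $\int_D\kappa=e(D)$.
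\end{proof}

Next we move this integral to the boundary of $\Pi$.

\begin{thm}\label{thm:iterated}
Parametrize $\del\Pi$ by $t\in[0,1]$, following \eqref{eq:word}. Write $\delta=\mathsf p_t+dt\wedge\mathsf a_t$ there, where $\mathsf p_t$ and $\mathsf a_t$ are forms on $\Sigma$. Then
\[
\int_{S\times\Sigma}\delta^2=2\int_\Sigma\wh D\,\wh p+\iint_{s<t}\Big(\int_\Sigma\mathsf a_t\wedge\mathsf a_s\Big)\,ds\,dt .
\]
\end{thm}

\begin{proof}
We have $\mathsf p_0=\mathsf p_1=\wh p$. Since $\Pi$ is contractible, $\delta=\wh p+d\sigma$ on $\Pi\times\Sigma$, where $\sigma$ vanishes over the initial vertex. Then $\delta^2=2\wh p\,\delta+d(\sigma\,d\sigma)$, and so
\[
\int_{S\times\Sigma}\delta^2=2\int_\Sigma\wh D\,\wh p+\int_{\del\Pi\times\Sigma}\sigma\,d\sigma .
\]
On $[0,1]\times\Sigma$, consider the $1$-form $\mathsf A=\int_0^t\mathsf a_s\,ds$. As $\delta$ is closed, $\del_t\mathsf p_t=d_\Sigma\mathsf a_t$. Hence $d\mathsf A=dt\wedge\mathsf a_t+\mathsf p_t-\mathsf p_0=d\sigma$. Both $\sigma$ and $\mathsf A$ vanish over $t=0$, so $\sigma=\mathsf A+dG$ for a function $G$. The integral of $dG\wedge d\mathsf A$ is zero, because $d\mathsf A$ restricts to zero at both ends. What remains is $\mathsf A\wedge d\mathsf A=dt\wedge\mathsf a_t\wedge\mathsf A$.
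\end{proof}

\section{$\iota(u)=\iota(\mc D(u))$ and $\mu(u)=\mu(\mc D(u))$}\label{sec:main}

We can now prove the first main theorem.

\begin{thm}\label{thm:main}
For every diagram, every compact connected oriented surface $S$, and every Whitney map $u\colon S\to\Sym^k\Sigma$, we have $\iota(u)=\iota(\mc D(u))$ and $\mu(u)=\mu(\mc D(u))$.
\end{thm}

\begin{proof}
By the three theorems of Section \ref{sec:properties}, $\iota(u)+e(D)-2\mu_p(D)$ equals the double integral of Theorem \ref{thm:iterated}. Divide $\del\Pi$ into the simple arcs and the edges $\gamma_r^{\pm1},\alpha_m^{\pm1},\beta_m^{\pm1}$.

First consider the pairs $s<t$ lying in the same piece. Over a simple arc, the coordinates stay in an embedded geodesic $1$-manifold. By \eqref{eq:flat}, every $\mathsf a_t$ is then a multiple of $dn$, where $n$ is the signed distance to that manifold. So the contribution is zero. Each of the other edges occurs twice, in opposite directions. Reversing the direction interchanges $s$ and $t$, which changes the sign of $\mathsf a_t\wedge\mathsf a_s$. The two contributions therefore cancel.

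The double integral is thus $\sum_{j>l}\int_\Sigma\wh{E_j}\wedge\wh{E_l}$, where $E_1,E_2,\dots$ are the traces of the pieces in order. For the moment, let $c_r,A_m,B_m$ denote the actual traces. The block $\gamma_rC_r\gamma_r^{-1}$ has total trace $z_r$, and the pairs inside it contribute
\[
\sum_{j>l}\int\wh{a_{r,j}}\wedge\wh{a_{r,l}}+2\int\wh{z_r}\wedge\wh{c_r}.
\]
The $m$-th commutator has total trace zero, and the pairs inside it contribute $-2\int\wh{A_m}\wedge\wh{B_m}$. Pairs from different blocks contribute $\sum_{r>r'}\int\wh{z_r}\wedge\wh{z_{r'}}$. Replacing $c_r,A_m,B_m$ by homologous chains on $\eta$ changes their smoothings by exact forms. This has no effect, since they are only paired with closed forms. Theorem \ref{thm:smooth} now gives $\iota(u)=\iota(\mc D(u))$.

It remains to extend Rasmussen's relation between $\mu$ and $\iota$. The line bundle $\bigotimes_jT_{x_j}\Sigma$ on $\Sigma^k$ descends to a line bundle $\mc T$ on $X$. The Jacobian of $q$ is locally a product of Vandermonde determinants. So its square descends to a homomorphism $\mc T^{\otimes2}\to(\det TX)^{\otimes2}$ with zero divisor $\Delta$. Along $\del S$, this homomorphism carries the section $\bigotimes_jt_j^{\otimes2}$ to the trivialization defined by $F$, where $t_j$ is a unit vector in the $j$-th line of $F$. Hence $\Mas(u^*TX,F)-\iota(u)$ is the Chern number of $u^*\mc T^{\otimes2}$ relative to that section.

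We compute it with the Levi-Civita connection. The curvature contributes $2e(D)$. The section is parallel along the sides, since the curves are geodesics. At the corners it turns clockwise through a total angle $2\pi\tau$, which contributes $-\tau$. Therefore $\Mas(u^*TX,F)=\iota(u)+2e(D)-\tau$, as required.
\end{proof}

For a Whitney $n$-gon in a Heegaard diagram, we have $h=0$, $b=1$ and $\tau=kn/2$, and each whole side is simple. In the notation of \cite{Sar}, the theorem reads
\[
\iota=2\mu_{p^{n,1}}(D)+\sum_{n\geq j>l\geq1}\del_j(D)\cdot\del_l(D)-e(D),\qquad
\mu=\iota+2e(D)-\frac{k(n-2)}2 .
\]
These are Sarkar's formulas, in the form found in the proof of \cite[Theorem 3.2]{Sar}.

\section{$\Ind(u)$ and $\iota_l(u)$}\label{sec:bundle}

The class $\Ind(u)-\mu(u_0)$ will turn out to be torsion, so differential forms on $Y$ cannot detect it. We will lift it to a complex class, show that the lift is pulled back from $\mb T$, and compute its Chern character there.

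Write $X_N=\Sym^N\Sigma$. Fix distinct points $w_0,w_1,\dots$ in one region, and embed $X$ in $X_N$ by adding $w_1+\dots+w_{N-k}$. We use three standard facts.
\begin{enumerate}
\item[(i)] For $N>2g-2$, the space $X_N$ is a $\mb{CP}^{N-g}$-bundle over the Jacobian, and $w_0+X_{N-1}$ meets the fibers in the hyperplane class \cite{Mat,Mac}. So for large $N$, traces identify $\pi_1X_N$ with $H_1(\Sigma)$ and $\pi_2X_N$ with $H_2(\Sigma)$, and $\pi_jX_N=0$ for $3\leq j\leq2(N-g)$.
\item[(ii)] The pair $(X_N,X)$ is $k$-connected. This is the Lefschetz hyperplane theorem for the ample divisors $X_j\subset X_{j+1}$.
\item[(iii)] Let $(E,F)$ be a family of rank $k$ bundle pairs on $Y\times S$. Suppose that $E$ is trivialized on $Y\times\del S$ in such a way that $F$ is independent of the parameter. Then, up to a trivial class, the index bundle is the realification of $\pi_!(E-k)$. Here $\pi_!\colon K(Y\times S,Y\times\del S)\to K(Y)$ is natural in $Y$, and $\ch\pi_!=\int_S\ch$.
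\end{enumerate}
To obtain (iii), pinch off a disk at each boundary circle. By linear gluing, or excision \cite[Section 11]{Sei}, \cite[Section 7.1]{DK}, the disks and the nodes contribute trivial classes. The families index theorem \cite{AS} applies to the remaining closed surface. Its Todd class contributes nothing to $\ch\pi_!$, since a relative class vanishes at a node.

Let $\mathbf T$ be the disjoint union of the pinned circles and of one torus $T_r$ for each free circle. It maps to $X\subset X_N$, and relative groups of $(X_N,\mathbf T)$ refer to the mapping cylinder. Trivialize $TX$ over the tori by the unit tangent vectors of the curves, and arbitrarily over the pinned circles. Adding fixed vectors at the points $w_a$ trivializes $TX_N$ over $\mathbf T$. Let $H$ be the line bundle of the divisor $w_0+X_{N-1}$, trivialized over $\mathbf T$ by its canonical section. Put
\[
\xi_N=(TX_N-N)-(N-k)(H-1)\in K(X_N,\mathbf T),\qquad
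\delta=\sum_{j=1}^N\Phi_j-\sum_{a=1}^{N-k}\wh{w_a}.
\]
On $X\times\Sigma$, this is the previous form $\delta$. Its square vanishes on $\mathbf T\times\Sigma$. Over a pinned circle this holds for reasons of dimension. Over a torus, the $k$ remaining forms $\Phi_j$ have disjoint supports, and each has square zero by \eqref{eq:flat}. From now on, $\kappa$ without an argument means $\kappa(y)$.

The next theorem is a version of Macdonald's computation relative to the tori.

\begin{thm}\label{thm:ch}
The class $\xi_N$ restricts to $\xi_k$ on $(X,\mathbf T)$. For $l\geq2$, the class $\ch_l(\xi_N)\in H^{2l}(X_N,\mathbf T;\mb R)$ is represented by
\[
\int_\Sigma\Big(\frac{\delta^{l+1}}{(l+1)!}+\frac{\delta^l\kappa}{2\,l!}\Big).
\]
\end{thm}

\begin{proof}
The tangent space at an effective divisor $Z$ is $H^0(\mc O(Z)/\mc O)$. So there is an exact sequence of bundles over the space of pairs $(Z,x)$,
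\begin{equation}\label{eq:exact}
0\to T_ZX_{j-1}\to T_{Z+x}X_j\to\mc O(Z)|_x\otimes T_x\Sigma\to0 .
\end{equation}
When $x\notin Z$, the canonical section of $\mc O(Z)$ identifies the quotient with the obvious summand $T_x\Sigma$. Take $x=w_1,\dots,w_{N-k}$ in turn. Each $w_a$ can be moved to $w_0$ within its region, so each quotient is isomorphic to $H|_X$, compatibly with the trivializations. This proves the first claim.

For the second, we may discard the pinned circles, which do not affect cohomology in degrees at least $4$. We may also pull back to $\Sigma^N$, where each torus is replaced by its $N!$ lifts. By \eqref{eq:exact}, the bundle $q^*TX_N$ is filtered with line bundle quotients $T_{x_j}\Sigma\otimes\bigotimes_{i<j}\mc O(x_i=x_j)$. These are trivialized over the tori by the chosen tangent vectors and the canonical sections. On each lifted torus, this agrees with our trivialization up to a constant permutation matrix, which is immaterial since $GL_N(\mb C)$ is connected. The tangent vectors are parallel, so the relative Chern class of the $j$-th quotient is represented by
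\[
\epsilon_j=\kappa(x_j)+\sum_{i<j}\Phi(x_i,x_j).
\]
Thus $q^*\ch(TX_N-N)$ is represented by $\sum_j(e^{\epsilon_j}-1)$.

Put $\wt\delta=\sum_j\Phi_j$. Telescoping gives
\[
(e^{\wt\delta}-1)\Big(1+\frac\kappa2\Big)=\sum_j\Phi_j\Theta_j,\qquad
\Theta_j=e^{\Phi_1+\dots+\Phi_{j-1}}\Big(1+\frac{\Phi_j}2\Big)\Big(1+\frac\kappa2\Big),
\]
where we used $\Phi_j^3=0$. By \eqref{eq:thom}, the restriction of $\Theta_j$ to $\{y=x_j\}$ is $e^{\epsilon_j}$. On the $\varepsilon$-tube around this submanifold we therefore have $\Theta_j=e^{\epsilon_j}+d\,\mathsf K\Theta_j$, where $\mathsf K$ is the homotopy operator of the radial contraction of $y$ to $x_j$. Hence
\[
\int_\Sigma\Phi_j\Theta_j=e^{\epsilon_j}+d\int_\Sigma\Phi_j\wedge\mathsf K\Theta_j .
\]
We claim that the last integrand vanishes over the tori. There, the forms $\Phi_i$ with $i\neq j$ vanish on the tube. So $\Phi_j$ and $\Theta_j$ are locally pulled back from a $2$-disk, by a map commuting with the contraction. This map is $y-x_j$ if $x_j$ lies on $\eta$, and it is $y$ if $x_j$ is one of the constants $w_a$. The form $\Phi_j\wedge\mathsf K\Theta_j$ has degree at least $3$, which proves the claim. Thus $\int_\Sigma(e^{\wt\delta}-1)(1+\kappa/2)-N$ represents $\ch(TX_N-N)$ relative to the tori.

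Finally, $e^\delta=e^{\wt\delta}(1-\sum_a\wh{w_a})$. So replacing $\wt\delta$ by $\delta$ subtracts the $N-k$ forms $\int_\Sigma e^{\wt\delta}\,\wh{w_a}$. Each of these is an average of the forms $\exp(\wt\delta|_y)$ for $y$ near $w_a$. For $y=w_0$, the form $\wt\delta|_y$ represents the relative class $c_1(H)$. This remains true as $y$ moves along a path that stays away from $\eta$, because $\wt\delta$ vanishes on the product of a torus with such a path. So in positive degrees we have subtracted $(N-k)\ch(H-1)$.
\end{proof}

Consider the maps $S\to X_N$ with the given values on the pinned circles, and with lifts to $T_r$ on the free circles. Let $\mc P_N$ be the component of $u_0$ in this space.

\begin{thm}\label{thm:space}
Fix $d\geq2$. For large $N$, traces give an isomorphism $\pi_1\mc P_N\to\Lambda$, and $\pi_j\mc P_N=0$ for $2\leq j\leq d$.
\end{thm}

\begin{proof}
Restrict the maps to the image of $\del\Pi$ in $S$. This gives a fibration of $\mc P_N$ over a component $\mc Q$ of the corresponding mapping space. The extensions of a given map over $\Pi$ form a space equivalent to $\Omega^2X_N$. By (i), its components are highly connected and are distinguished by their domains. The domain is constant on $\mc P_N$, so only one of these components occurs. Hence $\mc P_N\to\mc Q$ is highly connected.

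Now evaluate at the points $o_r$ of the free circles. This fibers $\mc Q$ over $\prod_rT_r$. Each component of the fiber is a product of contractible spaces of based loops in tori and of $2h+b-1$ components of spaces of paths in $X_N$ with fixed ends. By (i), $\pi_j\mc Q=0$ for $2\leq j\leq d$, and there is an exact sequence
\[
0\to H_2(\Sigma)^{2h+b-1}\to\pi_1\mc Q\to\prod_r\pi_1T_r .
\]
The image on the right is the stabilizer of a component of the fiber. A tuple $(v_r)$ acts on the classes of $C_r,\alpha_m,\beta_m$ by conjugation, hence trivially. It changes the class of $\gamma_r$ by $v_r-v_1\in H_1(\Sigma)$. So the image consists of the tuples in which all the $v_r$, including the zero entries for pinned circles, are homologous. The group $\Lambda$ is an extension of the same two groups, and traces respect the extensions. The five lemma finishes the proof.
\end{proof}

For large $N$, obstruction theory now gives a based map $U\colon\mb T\to\mc P_N$ inducing the identity on $\Lambda$. We pull $\delta$ back by $U$ to $\mb T\times S\times\Sigma$.

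\begin{thm}\label{thm:integrals}
In $H^*(\mb T;\mb R)$ we have
\[
\int_{S\times\Sigma}\delta^3=-6\omega_k,\qquad
\int_{S\times\Sigma}\delta^2\kappa=-2(2-2g)(\omega_1-\omega_0).
\]
For $l\geq3$, the integrals of $\delta^{l+1}$ and $\delta^l\kappa$ vanish.
\end{thm}

\begin{proof}
We first construct a model for $\delta$. Choose disjoint collars $[0,1]\times C_r$, with $1$ at the boundary. We may assume that $u_0$ is independent of the first collar coordinate. Let $\chi_r$ be a function of that coordinate which rises from $0$ to $1$, extended by zero. For $\lambda\in\Lambda$, represent $\nu$ by a closed form supported outside the collars, and put
\[
\zeta_\lambda=\wh{v_1}+\sum_rd(\chi_r\wh{P_r})+\nu .
\]
This is a closed $1$-form on $S\times\Sigma$. Since $d\wh{P_r}=\wh{v_r}-\wh{v_1}$, it restricts to $\wh{v_r}$ over $C_r$. Let $\delta_0$ be the form $\delta$ of the single map $u_0$. The model is
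\[
\delta'=\delta_0+\Omega,\qquad\Omega=\sum_id\theta_i\wedge\zeta_{\lambda_i}.
\]

Next we compare the two forms. They agree over $0\times S$ and over the pinned circles. Let $C_r$ be free, and identify each curve $\eta_j$ of $T_r$ with $\mb R/\mb Z$ at constant speed. After a based homotopy of $U$, its $j$-th coordinate on $\mb T\times C_r$ is $x_j(s)+t$, where $t=t_j(\theta)$ is linear. Choose small disjoint open neighborhoods $W_j$ of the images of these curves. Over $C_r$, both forms are supported in $\bigcup_jW_j$. On $W_j$ they are the pullbacks of the compactly supported forms
\[
\Phi(x_j(s)+t,y)\qquad\text{and}\qquad\Phi(x_j(s),y)+dt\wedge\wh{\eta_j}
\]
on the $4$-manifold $M_j=(\mb R/\mb Z)\times C_r\times W_j$. These agree on $\{t=0\}$. The group $H^2_c(M_j,\{t=0\})$ is isomorphic to $H^1_c(W_j)$ by integration over $t$, and both forms integrate to $\wh{\eta_j}$. So their difference has a compactly supported primitive on $M_j$ that vanishes on $\{t=0\}$.

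Pull these primitives back to the collars, multiply them by $\chi_r$, and call the sum $\sigma$. Then $\delta-\delta'-d\sigma$ defines a class in
\[
H^2\big((\mb T,0)\times(S,\del S)\times\Sigma\big)=H^1(\mb T)\otimes H^1(S,\del S).
\]
This class is determined by its integrals, at $y=w_0$, over the products of the coordinate circles of $\mb T$ with $\gamma_r$, $\alpha_m$ and $\beta_m$. There $\sigma=0$, while $\delta$ and $\delta'$ both have integrals $\wh{P_r}(w_0)$, $\nu(\alpha_m)$ and $\nu(\beta_m)$. So the class is zero. After changing $\sigma$ by a form that vanishes over $\del S$, we have $\delta-\delta'=d\sigma$.

Let $R(\delta)$ be $\delta^{l+1}$ or $\delta^l\kappa$, with $l\geq2$. Then $R(\delta)-R(\delta')$ is the differential of
\[
\int_0^1\sigma\wedge R'(\delta'+a\,d\sigma)\,da,
\]
a form of degree at least $5$. Over $\del S$, this form is locally either zero or pulled back from some $M_j$, so it vanishes. By Stokes' theorem, we may replace $\delta$ by $\delta'$ in the statement.

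Now we compute. The smoothings of two combinations of the curves of one product torus have product zero, since these curves have disjoint images. It follows that any product of four forms $\zeta_\lambda$ vanishes. Indeed, outside the collars $\zeta_\lambda=\wh{v_1}+\nu$, and on a collar the forms are pulled back from $[0,1]\times\Sigma$. For $l\geq3$, every term that survives integration contains $\Omega^{2l-2}$, so it is zero.

For $l=2$, the surviving terms are $3\Omega^2\delta_0$ and $\Omega^2\kappa$, where
\[
\Omega^2=-2\sum_{i<j}d\theta_i\,d\theta_j\,\zeta_{\lambda_i}\zeta_{\lambda_j}.
\]
We have $\int\zeta_\lambda\zeta_{\lambda'}\kappa=(2-2g)\,\nu\cdot\nu'$. It remains to show that $\int\zeta_\lambda\zeta_{\lambda'}\delta_0=\omega_k(\lambda,\lambda')$.

Outside the collars, $\zeta_\lambda\zeta_{\lambda'}=\nu\nu'+\nu\,\wh{v_1'}-\nu'\,\wh{v_1}$. The first term contributes $k\,\nu\cdot\nu'$. The closed $1$-form $\int_\Sigma\delta_0\wedge\wh{v_1'}$ on $S$ has periods $A_m\cdot v_1'$ and $B_m\cdot v_1'$ on $\alpha_m$ and $\beta_m$. Since $\nu$ vanishes near $\del S$ and has integral zero on each $\gamma_r$, the Riemann bilinear relation shows that the second term contributes $\sum_m(\nu(\alpha_m)B_m-\nu(\beta_m)A_m)\cdot v_1'$. The third term is treated in the same way.

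On the $r$-th collar, $\zeta_\lambda=V+\wh{P_r}\,d\chi_r$ with $V=(1-\chi_r)\wh{v_1}+\chi_r\wh{v_r}$. Also $\delta_0=\mathsf p_s+ds\wedge\mathsf a_s$, with $\int_{C_r}\mathsf a_s\,ds=\wh{z_r}$. Hence
\[
\zeta_\lambda\zeta_{\lambda'}\delta_0=d\chi_r\wedge ds\wedge\mathsf a_s\wedge\big(\wh{P_r}V'-\wh{P_r'}V\big).
\]
As $\wh{z_r}\wedge\wh{v_r}=\wh{z_r}\wedge\wh{v_r'}=0$, the integral over the collar is
\[
\frac12\int_\Sigma\big(\wh{P_r}\,\wh{z_r}\wedge\wh{v_1'}-\wh{P_r'}\,\wh{z_r}\wedge\wh{v_1}\big).
\]
If $C_1$ is pinned, this is zero, and so is $Q$. Otherwise all circles are free, and the last part of Theorem \ref{thm:smooth} turns it into the remaining terms of $Q(\lambda,\lambda')-Q(\lambda',\lambda)$.
\end{proof}

We are ready for the second main theorem.

\begin{thm}\label{thm:bundle}
The forms $\omega_c$ are integer valued. For every family $u\colon Y\times S\to\Sym^k\Sigma$, formula \eqref{eq:ind} holds in $KO(Y)$, and the formulas \eqref{eq:higher} hold in $H^*(Y;\mb R)$.
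\end{thm}

\begin{proof}
By Theorem \ref{thm:space}, for large $N$ the map $Y\to\mc P_N$ is homotopic to $U\circ f$. By (iii) and Theorem \ref{thm:ch}, $\Ind(u)$ therefore differs by a trivial class from the realification of $f^*\pi_!U^*\xi_N$. By Theorems \ref{thm:ch} and \ref{thm:integrals}, the part of $\ch(\pi_!U^*\xi_N)$ of positive degree is
\[
-\omega_k-(1-g)(\omega_1-\omega_0)=-\omega_{k-g+1}.
\]
This is a first Chern class, so $\omega_{k-g+1}$ is integer valued, and hence so is every $\omega_c$.

Let $\mc B^{\mb C}_{ij}\in K(\mb T)$ be the pullback of $\mc O(1)-1$ under the map to $S^2$ that defines $\mc B_{ij}$. Its Chern character is $d\theta_i\,d\theta_j$, and its realification is $\mc B_{ij}$. The Chern character is injective on $K(\mb T)$. So, up to a trivial class,
\[
\pi_!U^*\xi_N=-\sum_{i<j}\omega_{k-g+1}(\lambda_i,\lambda_j)\,\mc B^{\mb C}_{ij}.
\]
Since $2\mc B_{ij}=0$ and the rank is given by Theorem \ref{thm:main}, this proves \eqref{eq:ind}.

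For \eqref{eq:higher}, let $G_l=\sum\Phi_{i_1}\cdots\Phi_{i_l}$ on $\Sigma^k\times\Sigma$, where the sum runs over ordered tuples of distinct indices. The cycle $q^*\Delta_l$ contains each diagonal $\{x_{i_1}=\dots=x_{i_l}\}$ with multiplicity $l!$, the local degree of $q$ at its generic point. Also, $\int_\Sigma\Phi_{i_1}\cdots\Phi_{i_l}$ is a Thom form for that diagonal. So $\int_\Sigma G_l$ represents the class dual to $\Delta_l$, relative to $\mathbf T$.

The form $\Phi^2-\kappa\Phi$ has integral $e(R)-e(R)=0$ over $R\times\Sigma$ for each region $R$. It is therefore zero in $H^4(\Sigma\times\Sigma,\eta\times\Sigma;\mb R)$. Modulo closed multiples of the forms $\Phi_i^2-\kappa\Phi_i$, we have $G_{l+1}=(\delta-l\kappa)G_l$. All coordinates lie on $\eta$ over $\mathbf T$, so the relative class dual to $\Delta_l$ is also represented by
\[
\int_\Sigma\delta(\delta-\kappa)\cdots(\delta-(l-1)\kappa)=\int_\Sigma\Big(\delta^l-\binom l2\delta^{l-1}\kappa\Big).
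\]
For $l\geq3$, this form defines a class on $(X_N,\mathbf T)$. So we may again replace $u$ by $U\circ f$ and apply Theorem \ref{thm:integrals}. For $l=3$ the result is $-6\omega_k+6(2-2g)(\omega_1-\omega_0)=-6\omega_{k+2g-2}$, and for $l\geq4$ it is zero.
\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{The domain does not determine the index}

For immersed curves, this happens even on a disk. Take $k=2$ and a crossing whose branches are the axes of $\mb C$. For small $a>0$, put $u(z)=\{a\operatorname{Re}z,\ ia\operatorname{Im}z\}$ on the unit disk. The domain is zero, as it is for a constant map. However, the coordinates pass through the crossing heading west, south, east and north, in that order, and the formula gives $\iota(u)=-2$. This agrees with the discriminant, which is $a^2\bar z^2$.

In positive genus, the domain and the boundary values together determine only the parity.

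\begin{thm}
Let $g,h\geq1$ and $k\geq2$, and let $u$ be a Whitney map. As $u'$ ranges over the Whitney maps with the same boundary values and the same domain as $u$, the difference $\mu(u')-\mu(u)=\iota(u')-\iota(u)$ takes exactly the even values.
\end{thm}

\begin{proof}
The chains $c_r$ can only change by cycles, and cycles have integer intersection numbers. So the difference is even by Theorem \ref{thm:main}.

By (i) and (ii), $\pi_1X=H_1(\Sigma)$, and $X$ contains a sphere with trace $\Sigma$. Keep $u$ on the $C_r$ and the $\gamma_r$, and redefine it on the $\alpha_m$ and $\beta_m$ so that $\sum_mA_m\cdot B_m$ is any prescribed integer. Since $\pi_1X$ is abelian, the word \eqref{eq:word} is still null-homotopic, and the map extends over $\Pi$. Its domain differs from $D$ by a multiple of $\Sigma$, which we remove by adding spheres.
\end{proof}

\subsection{Framings of moduli spaces}

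On a finite complex mapping to a transversely cut out moduli space, the pullback of the tangent bundle represents the index bundle. So the following theorem describes the stable tangent bundles of these spaces.

\begin{thm}
For every family $u$, the bundle $\Ind(u)$ is orientable, its complexification is stably trivial, and $2(\Ind(u)-\mu(u_0))=0$. If $\omega_{k-g+1}$ is even, then $\Ind(u)$ is stably trivial. If $\omega_{k-g+1}$ is not even and $k\geq4$, then some family over $T^2$ containing $u_0$ has $w_2(\Ind)\neq0$.
\end{thm}

\begin{proof}
The generator of $\wt{KO}(S^2)$ is orientable, has order two, and has zero complexification. So all the claims but the last follow from \eqref{eq:ind}.

If $\omega_{k-g+1}(\lambda_i,\lambda_j)$ is odd, restrict $U$ to the corresponding coordinate torus. This gives a map $T^2\times S\to X_N$ that sends $(T^2\times\del S)\cup(0\times S)$ into $X$. When $k\geq4$, fact (ii) deforms it into $X$ relative to that subset. By \eqref{eq:ind}, the resulting family has index bundle $\mu(u_0)+\mc B_{ij}|_{T^2}$, whose second Stiefel--Whitney class is nonzero.
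\end{proof}

Suppose finally that the sides lie on Heegaard tori and that $S$ has a corner. Then $C_1$ is pinned, $Q=0$, and $\omega_{k-g+1}=(k-g+1)\,\nu\cdot\nu'$. Here $k-g+1$ is the number of basepoints of the Heegaard diagram. For $k\geq4$, the index bundle is therefore stably trivial on all families if and only if $S$ is planar or the number of basepoints is even. For Whitney $n$-gons it is stably trivial for every $k$, so in that case Sarkar's formula determines the entire index bundle.

\end{document}
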